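\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\Jac}{\mathsf{Jac}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\hres}{\mathsf{hres}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\imag}{\mathsf{Im}}
\newcommand{\Gm}{G_W^{\mathsf{max}}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Canonical splittings of Landau--Ginzburg orbifolds]{Canonical splittings of Landau--Ginzburg orbifolds: a short proof}
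\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be an invertible polynomial with group of diagonal symmetries $\Gm$, and let $G\subset \Gm\cap\SL_N$. A theorem of J.~Tu states that the non-commutative Hodge filtration of $\MF_G(W)$ has exactly one $\Gm$-equivariant good splitting, and that this splitting is compatible with the Calabi--Yau structure. It therefore determines a canonical primitive form. We give a short proof. One elementary inequality, applied to a monomial and to its dual in the Jacobian ring, shows that the degree of a Hochschild class is a function of its character. Existence, uniqueness and compatibility all follow from this fact.
\end{abstract}

\maketitle

\section{Introduction}

\para{Background and motivation.} In Saito's theory~\cite{Sai}, and in its categorical version~\cite{AT}, choosing a primitive form amounts to choosing a good splitting of the Hodge filtration. There may be many such splittings. For the category $\MF_G(W)$ of equivariant matrix factorizations of an invertible polynomial, Tu~\cite{Tu}, following a suggestion of Si Li, showed that $\Gm$-equivariance singles one out. This is the main theorem of~\cite{Tu}, and it is Theorem~\ref{thm:main} below. For trivial $G$ the splitting had been found by He--Li--Shen--Webb~\cite{HLSW}, who already used $\Gm$ to control the higher residue pairing.

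The proof in~\cite[Section 3]{Tu} treats Fermat, chain and loop polynomials separately. It takes Krawitz's monomial bases~\cite{Kra} of their Jacobian rings, writes out the inverses of the exponent matrices, and estimates the resulting sums, with an extra argument for loops of even length. A second case analysis deals with the fixed loci of the elements of $G$. The existence of a good splitting is taken from Li--Li--Saito~\cite{LLS}.

\para{A proof by duality.} Our argument has two steps, both carried out in Section~\ref{sec:splitting}.
\begin{itemize}
\item[1.] To each character $\chi$ of $\Gm$ we attach a number $\delta(\chi)$, with $\delta(\chi^{-1})=-\delta(\chi)$. \emph{Every} monomial top form of character $\chi$, on every fixed locus, has degree at least $\delta(\chi)$. If the form is non-zero in the Jacobian ring, the same bound for its dual gives equality (Proposition~\ref{prop:key}).
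\item[2.] Hence the $u$-connection on the $\chi$-part of negative cyclic homology is $u\partial_u+\delta(\chi)$. The splitting is given by its lowest eigenspace, and the theorem can be read off.
\end{itemize}
We need no explicit basis, no formula for an inverse matrix, no division into atomic types, and no existence theorem for good splittings. Like~\cite{Tu}, we start from the general description of cyclic homology by twisted de Rham complexes. It is recalled in Section~\ref{sec:hodge} and does not involve invertibility.

The degree formula itself is implicit in the mirror map of Kreuzer~\cite{Kre} and Krawitz~\cite{Kra}; see also~\cite{Bor,EGT}. Indeed, if $\chi$ is viewed as a symmetry of the transposed polynomial, then $2\delta(\chi)$ is the age of $\chi$ minus the age of $\chi^{-1}$. We use none of these results. Our contribution is the direct proof of the formula and the deduction of the whole theorem from it. Turning a one-sided bound into an equality by duality is an old device, familiar from the valuations of Gauss sums.

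\para{Conventions.} We work over $\C$. Categories are $\Z/2\Z$-graded, and $u$ is an even formal variable. As in~\cite[Section 2.1]{HLSW} and~\cite{Tu}, a polynomial $W$ on $V=\C^N$ is \emph{invertible} if it is quasi-homogeneous of weight $1$ for positive rational weights $q_1,\dots,q_N$, has an isolated critical point at the origin, and has exactly $N$ monomials, none of the form $x_ix_j$ with $i\neq j$. By homogeneity the origin is then its only critical point. We put
\[ \Gm=\{\gamma\in(\C^*)^N\mid W(\gamma x)=W(x)\}, \]
and write $M_\chi$ for the $\chi$-isotypic part of a representation $M$ of this group.

\section{Non-commutative Hodge theory}\label{sec:hodge}

This section collects the definitions and general results that we use.

\para{Good splittings.} Let $\cC$ be a smooth and proper dg-category whose Hodge-to-de-Rham spectral sequence degenerates. Then $H=HC^-_*(\cC)$ is a free $\C[[u]]$-module, with a projection $\pi:H\to H/uH=HH_*(\cC)$. It carries the $u$-connection $\nabla$, and we abbreviate
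\[ D:=\nabla_{u\partial_u}:H\to u^{-1}H. \]
It also carries the higher residue pairing, which is sesquilinear, takes values in $\C[[u]]$, and reduces modulo $u$ to the Mukai pairing $\langle-,-\rangle$. These structures are Morita invariant~\cite{She}, so autoequivalences of $\cC$ preserve them. The pairing is flat (\cite{Shk2}, \cite[Proposition 2.6]{AT}):
\begin{equation}\label{eq:flat}
u\partial_u\langle v,w\rangle_\hres=\langle Dv,w\rangle_\hres+\langle v,Dw\rangle_\hres .
\end{equation}

\begin{Definition}[\cite{AT,Tu}]
A \emph{good splitting} is a linear map $s:HH_*(\cC)\to H$ such that
\begin{itemize}
\item[S1.] $\pi\circ s=\id$;
\item[S2.] $\langle s(a),s(b)\rangle_\hres=\langle a,b\rangle$ for all $a,b$;
\item[S3.] $uD(\imag\, s)\subset \imag\, s\oplus u\cdot\imag\, s$.
\end{itemize}
It is \emph{compatible} with a Calabi--Yau structure of class $\omega\in HH_*(\cC)$ if
\begin{itemize}
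\item[S4.] $Ds(\omega)-c\,s(\omega)\in u^{-1}\imag\, s$ for some $c\in\C$.
\end{itemize}
\end{Definition}

\para{Matrix factorizations.} Let $G\subset\Gm$. For $g\in G$, let $V^g$ be the fixed subspace, $n_g$ its dimension, and $W_g=W|_{V^g}$. Since $W$ is $g$-invariant, its derivatives with respect to the non-fixed coordinates vanish on $V^g$. So the origin is the only critical point of $W_g$. Put
\begin{align*}
\Omega_g&:=\Omega^{n_g}(V^g)\big/dW_g\wedge\Omega^{n_g-1}(V^g),\\
H_g&:=H^*\big(\Omega^*(V^g)[[u]],\,-dW_g+ud\big).
\end{align*}
If $V^g=0$, these are $\C$ and $\C[[u]]$. The Koszul complex $(\Omega^*(V^g),dW_g)$ has cohomology only in top degree. Hence $H_g$ is free over $\C[[u]]$, and any top forms giving a basis of $\Omega_g$ give a basis of $H_g$.

We quote two comparison theorems.
\begin{itemize}
\item[(A)] (Shklyarov~\cite{Shk1}, Efimov~\cite[Theorem 1.4]{Efi}.) There is a natural chain of quasi-isomorphisms of mixed complexes with $u$-connection identifying $HH_*(\MF(W_g))$ with $\Omega_g$, the module $HC^-_*(\MF(W_g))$ with $H_g$, and $D$ with
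\begin{equation}\label{eq:D}
u\partial_u-\frac{n_g}{2}+\frac{W_g}{u}.
\end{equation}
(The signs in~\cite{Tu} differ from these by $u\mapsto-u$.)
\item[(B)] (Localization: Choa--Kim--Sreedhar~\cite[Theorem 1.1 and Section 4]{CKS}, following~\cite{Bar,PV,HP}.) Restricting to $V^g$, and twisting Hochschild chains by the action of $g$ on the restricted factorizations, gives an isomorphism
\[ HC^-_*(\MF_G(W))\cong\bigoplus_{g\in G}HC^-_*(\MF(W_g))^G, \]
and likewise for $HH_*$.
\end{itemize}
The $g$-component of the map in (B) is $\sum_\lambda\lambda\,(F_{g,\lambda})_*$, where the dg-functor $F_{g,\lambda}$ sends a factorization $P$ to the $\lambda$-eigenspace of $g$ on $P|_{V^g}$. Maps induced by dg-functors commute with $D$, so this map does too. The functors $F_{g,\lambda}$ and the maps in (A) also commute with pull-back by elements of $\Gm$. We obtain $\Gm$-equivariant identifications
\begin{equation}\label{eq:model}
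HH_*(\MF_G(W))=\bigoplus_{g\in G}\Omega_g^G,\qquad HC^-_*(\MF_G(W))=\bigoplus_{g\in G}H_g^G,
\end{equation}
under which $D$ acts on each summand by~\eqref{eq:D}. In particular the Hodge-to-de-Rham spectral sequence of $\MF_G(W)$ degenerates. We will not need a formula for the pairing in this model.

\section{The canonical splitting of an invertible LG orbifold}\label{sec:splitting}

Let $W$ be an invertible polynomial and let $G\subset\Gm\cap\SL_N$ be a subgroup.

\begin{Theorem}[Tu]\label{thm:main}
The category $\MF_G(W)$ has exactly one $\Gm$-equivariant good splitting. It is compatible with the Calabi--Yau structure $\omega=[dx_1\wedge\cdots\wedge dx_N]\in\Omega_{\id}^G$.
\end{Theorem}

\para{The exponent matrix.} We need one structural fact about $W$. It is due to Kreuzer--Skarke~\cite{KS}, and we include its short proof.

\begin{Lemma}\label{lem:shape}
The monomials of $W$ can be numbered $m_1,\dots,m_N$ so that $m_i=x_i^{a_i}$ or $m_i=x_i^{a_i}x_k$, with $a_i\geq2$ and $k\neq i$. Write $i\to k$ in the second case. For each $k$ there is at most one $i$ with $i\to k$.
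\end{Lemma}

\begin{proof}
Some partial derivative of $W$ is non-zero on the $x_i$-axis, so $W$ has a monomial $m_i$ of the stated form. These $N$ monomials are distinct, so there are no others. Suppose $i\to k$ and $j\to k$ with $i\neq j$. Then all partial derivatives except $\partial_kW$ vanish on the $(x_i,x_j)$-plane. This plane therefore contains a curve of critical points, a contradiction.
\end{proof}

Let $E$ be the matrix whose $i$-th row is the exponent vector of $m_i$. It is strictly diagonally dominant, hence invertible. The group $\Gm$ is the kernel of $(m_1,\dots,m_N):(\C^*)^N\to(\C^*)^N$. Its character group is therefore $\Z^N/\Z^NE$, where a row vector $r$ gives the character $\chi_r(\gamma)=\prod_j\gamma_j^{r_j}$.

Let $\saw{t}$ be the sawtooth function, equal to $t-\lfloor t\rfloor-\frac12$ for $t\notin\Z$ and to $0$ for $t\in\Z$. Define
\[ \delta(\chi_r):=\sum_{i=1}^N\saw{\alpha_i},\qquad\text{where }\alpha=rE^{-1}. \]
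The sawtooth function is periodic and odd. So $\delta$ is well defined, and $\delta(\chi^{-1})=-\delta(\chi)$.

\para{Characters and degrees.} Fix $g\in G$, and let $I=\{j\mid g_j=1\}$ index the coordinates of $V^g$. A \emph{monomial form} on $V^g$ is a top form
\[ \eta=x^r\bigwedge_{j\in I}\frac{dx_j}{x_j},\qquad r\in\Z^N,\quad r_j\geq1\ \ (j\in I),\quad r_j=0\ \ (j\notin I). \]
Its character is $\chi_r$, and we define its \emph{degree} to be
\[ \nu(\eta):=\sum_jq_jr_j-\frac{n_g}{2}. \]
(The homological degree used in~\cite{Tu} is $-2\nu$.) For the Euler field $\xi=\sum_{j\in I} q_jx_j\partial_j$ we have
\[ (-dW_g+ud)\,\iota_\xi\eta=-W_g\,\eta+u\Big(\sum_jq_jr_j\Big)\eta. \]
Together with~\eqref{eq:D}, this gives the familiar identity
\begin{equation}\label{eq:eigen}
D[\eta]=\nu(\eta)\,[\eta]\qquad\text{in }H_g.
\end{equation}

\begin{Proposition}\label{prop:key}
Let $\eta$ be a monomial form on $V^g$ with character $\chi$. Then $\nu(\eta)\geq\delta(\chi)$. Equality holds if $\eta$ is non-zero in $\Omega_g$.
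\end{Proposition}

\begin{proof}
\emph{The inequality.} Let $\alpha=rE^{-1}$. If $i\in I$ and $i\to k$, then $g$ fixes $m_i$ and $x_i$, so $k\in I$. Thus the rows of $E$ indexed by $I$ lie in $\Q^I$, and being independent they span it. Hence $\alpha_i=0$ for $i\notin I$. Every $m_i$ has weight $1$, so $\sum_jq_jr_j=\sum_i\alpha_i$. Therefore
\[ \nu(\eta)-\delta(\chi)=\sum_{i\in I}\varphi(\alpha_i),\qquad
\varphi(t):=t-\tfrac12-\saw{t}=\frac{\lfloor t\rfloor+\lceil t\rceil-1}{2}. \]
The function $\varphi$ is non-decreasing, is non-negative for $t>0$, and satisfies $\varphi(1-t)=-\varphi(t)$.

A negative term can only come from an index $k\in I$ with $\alpha_k\leq0$. By Lemma~\ref{lem:shape}, the $k$-th entry of $r=\alpha E$ is $a_k\alpha_k+\alpha_i$ if there is an $i$ with $i\to k$, and is $a_k\alpha_k$ otherwise. Since $r_k\geq1$, such an $i$ exists, and
\[ \alpha_i=r_k-a_k\alpha_k\geq1-\alpha_k>0. \]
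So $i\in I$ and $\varphi(\alpha_i)+\varphi(\alpha_k)\geq0$. The pairs $\{i,k\}$ obtained in this way are disjoint, because $i$ determines $k$ and $\alpha_i>0\geq\alpha_k$. All remaining terms are non-negative, so $\nu(\eta)\geq\delta(\chi)$.

\emph{Equality.} Write $\eta=f\,dx_I$ with $dx_I=\bigwedge_{j\in I}dx_j$, and suppose that $f\neq0$ in the Jacobian ring $\Jac(W_g)$. Choose a monomial $f'$ of largest weight with $ff'\neq0$ in this ring. Then $ff'$ lies in the socle. As for any isolated singularity, the socle is spanned by the Hessian determinant of $W_g$~\cite{SS}. The Hessian has weight $\sum_{j\in I}(1-2q_j)$ and character $\gamma\mapsto\prod_{j\in I}\gamma_j^{-2}$. So the monomial form $\eta'=f'dx_I$ has degree $-\nu(\eta)$ and character $\chi^{-1}$. The inequality for $\eta'$ reads $-\nu(\eta)\geq-\delta(\chi)$.
\end{proof}

\para{Proof of Theorem~\ref{thm:main}.} Let $H=HC^-_*(\MF_G(W))$. For each $g\in G$, choose any $G$-invariant monomial forms giving a basis of $\Omega_g^G$. Let $L\subset H$ be the $\C$-span of the classes of all these forms. By~\eqref{eq:model} we have $H=L[[u]]$. By~\eqref{eq:eigen} and Proposition~\ref{prop:key},
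\begin{equation}\label{eq:scalar}
D=u\partial_u+\delta(\chi)\qquad\text{on }H_\chi=L_\chi[[u]].
\end{equation}
In particular $DH\subset H$, and $L_\chi$ is the kernel of $D-\delta(\chi)$ on $H_\chi$. So $L$ does not depend on the choices.

\emph{Existence.} Let $s$ be the inverse of $\pi|_L$. It is equivariant and satisfies S1. It satisfies S3 because $DL\subset L$. For S2, let $v\in L_\chi$ and $w\in L_\psi$. The pairing is $\Gm$-invariant, so $\langle v,w\rangle_\hres=0$ unless $\psi=\chi^{-1}$. In that case~\eqref{eq:flat} gives
\[ u\partial_u\langle v,w\rangle_\hres=\big(\delta(\chi)+\delta(\chi^{-1})\big)\langle v,w\rangle_\hres=0. \]
In both cases $\langle v,w\rangle_\hres$ is constant, so it equals $\langle\pi v,\pi w\rangle$.

\emph{Compatibility.} The class $\omega$ has character $\det$. So $s(\omega)\in L_{\det}$ and $Ds(\omega)=\delta(\det)\,s(\omega)$, which gives S4.

\emph{Uniqueness.} Let $s'$ be an equivariant map satisfying S1 and S3, and let $L'$ be its image. By S1 we have $L'\cap uH=0$. Let $a$ be a Hochschild class of character $\chi$, and put $v=s'(a)\in H_\chi$. By S3, $uDv=v_0+uv_1$ with $v_0,v_1\in L'$. Then $v_0\in L'\cap uH=0$, so $Dv=v_1\in L'$. Now~\eqref{eq:scalar} gives
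\[ u\partial_uv=Dv-\delta(\chi)v\in L'\cap uH=0. \]
Hence $v\in L$, that is, $s'(a)=s(a)$. \qed

\begin{remark}
One character can occur in several summands of~\eqref{eq:model}. For $W=x^3y+y^4$ and $G=\{\pm\id\}$, both $[x^2\,dx\wedge dy]\in\Omega_{\id}$ and $1\in\Omega_{-\id}$ are $\Gm$-invariant. An equivariant map therefore need not preserve the summands, and for uniqueness one has to compare degrees on different fixed loci. Proposition~\ref{prop:key} does this, since $\delta(\chi)$ does not depend on $g$.
\end{remark}

\para{The canonical primitive form.} For a saturated Calabi--Yau category whose Hodge-to-de-Rham spectral sequence degenerates, Amorim--Tu~\cite[Theorem 1.1]{AT} give a natural bijection between categorical primitive forms with leading term $\omega$ and good splittings compatible with $\omega$. The category $\MF_G(W)$ is saturated and Calabi--Yau~\cite[Section 2.5]{PV}, and degeneration was noted after~\eqref{eq:model}. Theorem~\ref{thm:main} thus takes the following form.

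\begin{Corollary}
Among the categorical primitive forms of $\MF_G(W)$ with leading term $\omega$, exactly one has a $\Gm$-equivariant splitting.
\end{Corollary}

In~\cite{Tu} the bijection is formulated for the part of parity $N$, which is the sum of the terms of~\eqref{eq:model} with $n_g\equiv N \pmod 2$. The proof of Theorem~\ref{thm:main} applies word for word to this part, so the corollary holds in that formulation as well.

\begin{thebibliography}{HLSW}

\bibitem[AT]{AT} L.~Amorim and J.~Tu, \emph{Categorical primitive forms of Calabi--Yau $A_\infty$-categories with semi-simple cohomology}, Selecta Math. 28 (2022); arXiv:1909.05319.

\bibitem[Bar]{Bar} V.~Baranovsky, \emph{Orbifold cohomology as periodic cyclic homology}, Internat. J. Math. 14 (2003).

\bibitem[Bor]{Bor} L.~Borisov, \emph{Berglund--H\"ubsch mirror symmetry via vertex algebras}, Comm. Math. Phys. 320 (2013).

\bibitem[CKS]{CKS} D.~Choa, B.~Kim and B.~Sreedhar, \emph{Riemann--Roch for stacky matrix factorizations}, Forum Math. Sigma 10 (2022); arXiv:2202.04418.

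\bibitem[EGT]{EGT} W.~Ebeling, S.~M.~Gusein-Zade and A.~Takahashi, \emph{Orbifold E-functions of dual invertible polynomials}, J. Geom. Phys. 106 (2016); arXiv:1509.04101.

\bibitem[Efi]{Efi} A.~I.~Efimov, \emph{Cyclic homology of categories of matrix factorizations}, Int. Math. Res. Not. (2018); arXiv:1212.2859.

\bibitem[HP]{HP} D.~Halpern-Leistner and D.~Pomerleano, \emph{Equivariant Hodge theory and noncommutative geometry}, Geom. Topol. 24 (2020), 2361--2433.

\bibitem[HLSW]{HLSW} W.~He, S.~Li, Y.~Shen and R.~Webb, \emph{Landau--Ginzburg mirror symmetry conjecture}, J. Eur. Math. Soc. 24 (2022), 2915--2978.

\bibitem[Kra]{Kra} M.~Krawitz, \emph{FJRW rings and Landau--Ginzburg mirror symmetry}, Ph.D. thesis, University of Michigan, 2010.

\bibitem[Kre]{Kre} M.~Kreuzer, \emph{The mirror map for invertible LG models}, Phys. Lett. B 328 (1994).

\bibitem[KS]{KS} M.~Kreuzer and H.~Skarke, \emph{On the classification of quasihomogeneous functions}, Comm. Math. Phys. 150 (1992).

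\bibitem[LLS]{LLS} C.~Li, S.~Li and K.~Saito, \emph{Primitive forms via polyvector fields}, arXiv:1311.1659.

\bibitem[PV]{PV} A.~Polishchuk and A.~Vaintrob, \emph{Chern characters and Hirzebruch--Riemann--Roch formula for matrix factorizations}, Duke Math. J. 161 (2012); arXiv:1002.2116.

\bibitem[Sai]{Sai} K.~Saito, \emph{Period mapping associated to a primitive form}, Publ. Res. Inst. Math. Sci. 19 (1983).

\bibitem[SS]{SS} G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. 278/279 (1975).

\bibitem[She]{She} N.~Sheridan, \emph{Formulae in noncommutative Hodge theory}, J. Homotopy Relat. Struct. 15 (2020).

\bibitem[Shk1]{Shk1} D.~Shklyarov, \emph{Non-commutative Hodge structures: towards matching categorical and geometric examples}, Trans. Amer. Math. Soc. 366 (2014).

\bibitem[Shk2]{Shk2} D.~Shklyarov, \emph{Matrix factorizations and higher residue pairings}, Adv. Math. 292 (2016).

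\bibitem[Tu]{Tu} J.~Tu, \emph{Categorical Saito theory, II: Landau--Ginzburg orbifolds}, arXiv:1910.00037.

\end{thebibliography}

\end{document}
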